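# Propositional Reasoning about Heaps of Bounded Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the classes of heaps on which shape and size can be tracked through pointer updates without quantifiers. On heaps of bounded treewidth, every property definable in monadic second-order logic has exact quantifier-free update rules over finitely many ghost relations. Path lengths, sizes and heights need, in addition, only ghost integers with $+$ and $\min$. Cycles and sharing are allowed, and no decomposition of the heap is supplied. Conversely, on every class of unbounded treewidth, some monadic second-order property of heaps with Boolean data has no quantifier-free rules, even with linear arithmetic. In the language of dynamic complexity, Courcelle's theorem holds in DynProp. It was previously known for DynFO, where updates may use arbitrary first-order quantification.

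## 1 Introduction

One pointer assignment can change reachability, and the length of a path, between cells far from the place where it happens. A logic for heap-manipulating programs has to describe these remote effects. If the result is to be handed to a SAT solver, it should do so without quantifiers.

For lists this is possible. Building on work of Hesse [11], Itzhaky et al. [13] express reachability after an assignment as a quantifier-free formula in reachability before it. David, Kroening and Lewis [8] add lengths, which termination arguments need. Their logic SLH reduces a heap to a small *kernel*, made of the named cells and the cells where lists merge. Both methods use the fact that a cell has only one successor.

We ask how far this kind of reasoning extends, and show that its limit is bounded treewidth. This covers doubly-linked and nested lists, trees with parent pointers and chained leaves, and skip lists with a fixed number of levels. Within that limit it handles every property in counting monadic second-order logic (CMSO).

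The difficulty is that the cells which separate a heap into simple pieces usually have no names, and a quantifier-free formula cannot search for them. Every cell that will ever be needed as a separator must therefore be accounted for in advance, using a constant amount of information per tuple. We define a kernel that makes this possible.

> *Contributions:*
>
> * Every CMSO property has quantifier-free update rules on structures of treewidth at most $k$. The rules use no function symbols, and the arity of the ghost relations depends only on $k$ (Theorem 1).
> * The same holds for every CMSO-definable minimum or maximum cardinality, using ghost integers updated with $+$ and $\min$ (Theorem 1).
> * The dynamic Courcelle theorem of Datta et al. [7] is strengthened from DynFO to DynProp (Corollary 1).
> * Bounded treewidth is necessary, with no complexity assumption (Theorem 2).

## 2 Motivation

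The following loop traverses a binary tree by rotating it.

```
while (x != NULL) {
  y = x->left;
  if (y == NULL) x = x->right;
  else { x->left = y->right; y->right = x; x = y; }
}
```

Its termination depends on the shape below $x$, on the number of cells there, and on the length of the rightmost path. It also creates sharing, since cells already visited keep pointing into the part being rotated. We would like rules for all three quantities to follow mechanically from their definitions.

For a second example, take many disjoint sub-heaps that all point to the same two cells $a$ and $a'$. A program disconnects them from $a$, one at a time and in an order of its choice. When only one remains, it alone connects $a$ with $a'$, and its inner structure may become important. No statement of the program has mentioned any of its cells. The rules must nevertheless have that structure available, and they cannot store the structure of every sub-heap at the pair $(a,a')$.

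We return to both examples in Section 8.

## 3 Theory of Heaps with Ghost State

### 3.1 Heaps and Observations

Fix a finite signature of unary and binary relation symbols, called *flags* and *fields*. A *heap* is a finite structure in which each field is a partial function. A missing pointer represents null. Sections 4 and 5 do not use functionality, so they apply to all finite structures over the signature.

The graph $G$ of a structure $H$ has the set $V$ of cells as its vertices. Two distinct cells are adjacent if some field relates them, in either direction. The treewidth of $H$ is that of $G$. For $R\subseteq V$, we write $N(R)$ for the set of cells outside $R$ with a neighbour in $R$. Connected sets are nonempty.

**Definition 1 (Step).** A *step* allocates a new cell that occurs in no fact, or inserts one fact, or deletes one fact. Its *parameters* $\bar u$ are the new cell or the arguments of the fact, and $U$ denotes their set. A *run* is a sequence of steps from the empty structure.

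The statement `x->f = y` reads the old target $z$, deletes $f(x,z)$ and inserts $f(x,y)$.

CMSO extends first-order logic with quantifiers over sets of cells and tests of cardinality modulo constants.

**Definition 2 (Observation).** An *observation* is either a CMSO formula $\varphi(\bar x)$, called a *predicate*, or a *measure*
$$\mu(\bar x)=\min\{\varepsilon|Z| : H\models\varphi(\bar x,Z)\}\in\mathbb Z\cup\{\infty\},$$
where $\varphi$ is in CMSO and $\varepsilon\in\{1,-1\}$.

Reachability, circularity, being a tree and absence of garbage are predicates. The length of a shortest path, the number of reachable cells and, up to sign, the length of a longest simple path are measures.

### 3.2 Ghost Programs

**Definition 3 (Ghost Program).** A *ghost program* has finitely many ghost relations on cells, and finitely many ghost functions from tuples of cells to $\mathbb Z\cup\{\infty\}$.

* Its *formulas* are Boolean combinations of equalities, flags, fields and ghost relations, applied to variables.
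* Its *terms* are built from numeric constants and ghost functions applied to variables, using $+$, $\min$ and if-then-else on formulas.

For each kind of step and each ghost symbol $P(\bar x)$, the program has a formula or term in $\bar x,\bar u$. Its value before the step is the value of $P(\bar x)$ after it. The program also specifies initial values for the nullary symbols. Ghost symbols have fixed default values on a cell that is about to be allocated.

The program *maintains* an observation on a set of runs if one fixed formula or term in $\bar x$ equals the observation throughout each of these runs.

There are no quantifiers and no functions that return cells. Formulas never read numbers.

### 3.3 Standard Facts

**(F1) Balanced separation** [6, Ch. 7]. If $G$ has treewidth at most $k$ and $X\subseteq V$, there is a colouring $\gamma:V\to\{0,1,2\}$ with no edge between colours 0 and 2, with at most $k+1$ vertices of colour 1, and with at most $2|X|/3$ elements of $X$ in each of the colours 0 and 2.

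**(F2) Important separators** [3, 18]. Let $v,t$ be distinct non-adjacent vertices. A *separator* is a set $S\subseteq V\setminus\{v,t\}$ meeting every $v$–$t$ path. Its *reach* is the component of $v$ in $G-S$. It is *important* if it is inclusion-minimal and no separator of size at most $|S|$ has a strictly larger reach under inclusion. At most $4^p$ important separators have size at most $p$. For every separator $S$ there is an important one, of size at most $|S|$, whose reach contains that of $S$.

**(F3) Composition** [4, 5]. Fix a quantifier rank $q$ and finitely many moduli. The *type* of a structure with constants is the set of CMSO sentences of rank at most $q$, with these moduli, that it satisfies. For each signature there are finitely many types. If structures overlap only in elements named by constants, then the type of their union is computable from their types and the pattern of overlap. Forgetting constants is also computable on types.

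**(F4) Grid theorem** [20]. Every grid is a minor of all graphs of sufficiently large treewidth.

## 4 Kernels

Fix $k$. In this section and the next, every structure has treewidth at most $k$. We use the following constants, which depend only on $k$. Put $g(n)=(k+1)3^n$ and
$$b=3\bigl(2k+2+g(2k+2)\bigr),\qquad s=b+g(b),$$
$$c=(b+1)4^{b+1},\qquad r=(k+3)(2bc+1).$$

We will assign a kernel to each set $Y$ of cells, with three properties:

1. Removing the kernel leaves components with few neighbours.
2. The kernel after a step lies within a kernel from before the step.
3. Each of its cells already lies in the kernel of at most $r$ cells of $Y$.

### 4.1 Pivots

Let $R\subseteq V$ and $\beta:N(R)\to\{0,1,2\}$. A *$\beta$-cut* of $R$ is a map $\chi:R\to\{0,1,2\}$ such that, under $\chi\cup\beta$, no edge with an end in $R$ joins colours 0 and 2. Its *size* is $|\chi^{-1}(1)|$. The constant map 1 is always a $\beta$-cut.

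The pointwise minimum and maximum of two $\beta$-cuts are $\beta$-cuts, with the same total size as the original two. So the $\beta$-cuts of minimum size are closed under pointwise minimum. We call the pointwise least of them *optimal*.

**Definition 4 (Pivot).** A cell $y\in R$ is a *pivot* of $R$ if, for some $\beta$, the optimal $\beta$-cut has size at most $k+1$ and gives $y$ colour 1. We write $\mathrm{piv}(R)$ for the set of pivots, and put
$$Y^*=Y\cup\mathrm{piv}(V\setminus Y).$$

The set $\mathrm{piv}(R)$ depends only on the edges with an end in $R$.

**Lemma 1 (Pivots are Few and Local).**

(a) $|\mathrm{piv}(R)|\le g(|N(R)|)$.

(b) If $R\subseteq R'$, then $\mathrm{piv}(R')\cap R\subseteq\mathrm{piv}(R)$.

(c) If $R$ is the union of $k+2$ distinct connected sets with the same neighbourhood $S$, then $\mathrm{piv}(R)=\emptyset$.

*Proof.* (a) There are $3^{|N(R)|}$ choices of $\beta$, and each contributes at most $k+1$ pivots.

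(b) Let $\chi$ be the optimal $\beta$-cut of $R'$, and let $\beta_0$ be the restriction of $\chi\cup\beta$ to $N(R)$. Replacing $\chi|_R$ by any $\beta_0$-cut of $R$ gives a $\beta$-cut of $R'$. Hence $\chi|_R$ has minimum size among $\beta_0$-cuts, and is pointwise least among those of that size. It is therefore optimal, and its size is at most that of $\chi$.

(c) The sets are distinct components of $G-S$, and $N(R)=S$. A $\beta$-cut of size at most $k+1$ omits colour 1 on one of them. It is then constant on that set, with a value $i\in\{0,2\}$. Every cell of $S$ has a neighbour in that set, so $\beta$ omits colour $2-i$. The constant map $i$ is thus a $\beta$-cut of size 0, and the optimal cut has size 0 too. ∎

**Lemma 2 (Boundaries are Small).** For every $Y\subseteq V$, each component $C$ of $G-Y^*$ has $|N(C)|\le b$.

*Proof.* Let $X=N(C)\subseteq Y^*$, take $\gamma$ from (F1), and put $S=\gamma^{-1}(1)$. Let $\beta$ be the restriction of $\gamma$ to $N(V\setminus Y)$, and let $\chi$ be the optimal $\beta$-cut of $V\setminus Y$. Since $\gamma$ restricts to a $\beta$-cut, $\chi$ has size at most $|S\setminus Y|$.

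Extend $\chi$ to $V$ by using $\gamma$ on $Y$. No edge joins colours 0 and 2 under $\chi$. The set $T=\chi^{-1}(1)$ has at most $k+1$ elements, all in $Y^*$.

The set $C$ is connected and avoids $T$, so $\chi$ is constant on it, with a value $i\in\{0,2\}$. On $X$, therefore, $\chi$ takes only the values $i$ and 1. Consider
$$Q=\{v:\chi(v)=i,\ \gamma(v)=2-i\}.$$
The two colourings agree on $Y$, so $Q$ avoids $Y$. A cell that is adjacent to $Q$ and lies outside $S\cup T$ is itself in $Q$, so $N(Q)\subseteq S\cup T$. Lemma 1(a,b) gives $|Y^*\cap Q|\le g(2k+2)$.

At least $|X|/3-(k+1)$ cells of $X$ have $\gamma$-colour $2-i$, and each lies in $T$ or in $Y^*\cap Q$. Hence
$$|X|/3-(k+1)\le k+1+g(2k+2),$$
which is $|X|\le b$. ∎

### 4.2 Regions and Kernels

Many components can have the same neighbourhood, as in the second example of Section 2. We order them using the history of the run.

**Definition 5 (Lists).** For each $S\subseteq V$ with $|S|\le s$, the list $L_S$ enumerates the connected sets $C$ with $N(C)=S$. After a step, the members that meet $U$ come first, ordered by the first parameter they contain. The other members follow in their old order.

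The members of $L_S$ are components of $G-S$, so they are pairwise disjoint. A step changes no edge incident to a set that avoids $U$. The members avoiding $U$ are therefore the same before and after the step, and the order is well defined. A list indexed by a set containing a newly allocated cell is empty.

**Definition 6 (Kernel).** A *region* is either one member of a list $L_S$ with $|S|\le b$, or the union of $k+2$ consecutive members of such a list. The *kernel* of $Y$ is
$$\mathrm{Ke}(Y)=\{y\in V:\ y\in\mathrm{piv}(R)\text{ for every region }R\text{ with }y\in R\text{ and }R\cap Y=\emptyset\}.$$
The *outer kernel* $\mathrm{Ke}^+(Y)$ is defined in the same way, using only the regions that consist of one member.

Both are monotone in $Y$, and $\mathrm{Ke}(Y)\subseteq\mathrm{Ke}^+(Y)$. A component of $G$ has no pivots, so $\mathrm{Ke}^+(\emptyset)=\emptyset$.

The outer kernel does not depend on the order of the lists. Moreover, the relation $y\in\mathrm{Ke}^+(\{y_1,\dots,y_r\})$ is MSO-definable. Its definition quantifies over connected sets with at most $b$ neighbours and over colourings, compares colourings pointwise, and counts only up to a constant.

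Call a set $A\subseteq V$ *adequate* if every component of $G-A$ has at most $s$ neighbours.

**Lemma 3 (Kernels Separate).** We have $Y^*\subseteq\mathrm{Ke}(Y)$. Every $A$ with $\mathrm{Ke}(Y)\subseteq A\subseteq\mathrm{Ke}^+(Y)$ is adequate.

*Proof.* The cells of $Y$ lie in the kernel vacuously, and those of $\mathrm{piv}(V\setminus Y)$ do so by Lemma 1(b).

A component $D$ of $G-A$ thus lies in a component $C$ of $G-Y^*$. By Lemma 2, $C$ is a region with one member. It avoids $Y$, so $A\cap C\subseteq\mathrm{piv}(C)$. Hence $N(D)\subseteq N(C)\cup\mathrm{piv}(C)$, a set of at most $b+g(b)$ cells. ∎

From now on, primes refer to the state after a step, and $V$ is the set of cells before it.

**Lemma 4 (Steps Respect Kernels).** For every set $Y$ of cells of the new structure,
$$\mathrm{Ke}'(Y)\subseteq\mathrm{Ke}\bigl((Y\cup U)\cap V\bigr)\cup U.$$

*Proof.* Let $y\in\mathrm{Ke}'(Y)\setminus U$, and let $R$ be an old region that contains $y$ and avoids $Y\cup U$. The members of $R$ keep their incident edges and remain consecutive in their list. So $R$ is also a new region, and $y\in\mathrm{piv}'(R)=\mathrm{piv}(R)$. ∎

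### 4.3 Naming the Cells of a Kernel

The next lemma is a form of the anti-isolation lemma, which is due to Marx. We include its usual proof.

**Lemma 5 (Anti-Isolation).** Let $v\in V$ and $X\subseteq V$. Suppose that for each $x\in X$ there is a connected set $D_x\ni v$ with $|N(D_x)|\le b$ and $D_x\cap X=\{x\}$. Then $|X|\le c$.

*Proof.* If $v\in X$, then $X=\{v\}$. Otherwise add a vertex $t$ adjacent to all of $X$. With neighbourhoods taken in the original graph, $N(D_x)\cup\{x\}$ is a $v$–$t$ separator, and $x$ has a neighbour in its reach. By (F2), some important separator of size at most $b+1$ has at least this reach. It must contain $x$, because $x$ is adjacent to $t$. So $X$ is covered by at most $4^{b+1}$ sets of size at most $b+1$. ∎

**Lemma 6 (Names are Short).** If $y\in\mathrm{Ke}(Y)$, then $y\in\mathrm{Ke}(X)$ for some $X\subseteq Y$ with $|X|\le r$.

*Proof.* Take $X\subseteq Y$ minimal with $y\in\mathrm{Ke}(X)$. For each $x\in X$, there is a region $R_x\ni y$ that avoids $X\setminus\{x\}$ and does not have $y$ as a pivot. It cannot avoid $X$, so $R_x\cap X=\{x\}$. In particular, the regions $R_x$ are distinct.

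Let $R_x$ come from the list $L_{S_x}$. Let $C_x$ be its member containing $y$, and $D_x$ its member containing $x$. These may coincide. Both have neighbourhood $S_x$.

By Lemma 5, every cell lies in at most $c$ of the sets $D_x$. Draw an arc from $x$ to $x'$ when $S_x$ meets $D_{x'}$. This digraph has no loops and has out-degree at most $bc$, so its underlying graph is $(2bc+1)$-colourable. Choose an independent set $I$ with $|I|\ge|X|/(2bc+1)$.

Let $x,x'\in I$ be distinct. We claim that $C_{x'}$ avoids $S_x$. Suppose $z\in C_{x'}\cap S_x$. Then $D_x\cup\{z\}$ is connected. It avoids $S_{x'}$, since $I$ is independent and $z\in C_{x'}$. It therefore lies inside $C_{x'}$. This gives $x\in R_{x'}$, a contradiction.

So $C_{x'}$ is a connected set that contains $y$ and avoids $S_x$, and hence $C_{x'}\subseteq C_x$. By symmetry the two are equal. Thus all the regions $R_x$ with $x\in I$ come from one list and have a common member. A member belongs to at most $k+3$ regions of its list. Therefore $|I|\le k+3$, and $|X|\le r$. ∎

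## 5 Quantifier-Free Updates

Fix an observation with formula $\varphi$. For a predicate, put $\varepsilon=1$ and regard $Z$ as unused. Choose the rank and the moduli in (F3) so that types determine:

* the truth of $\varphi$;
* membership in the outer kernel of $r$ named cells;
* the number, up to $k+1$, of components left after deleting the constants.

### 5.1 Diagrams

Let $R$ and $S$ be disjoint sets of cells with $N(R)\subseteq S$. The *piece* $H[R;S]$ has universe $R\cup S$, a constant for each cell of $S$, and those facts of $H$ that involve a cell of $R$. Its *summary* is the function
$$\tau\ \mapsto\ \min\{\varepsilon|Z| : Z\subseteq R,\ (H[R;S],Z)\text{ has type }\tau\}.$$
Its *support* is the set of types at which this function is finite.

By (F3), the support of a union of pieces that overlap only in constants is determined by their supports. Given the supports, each entry of its summary is a minimum of sums of entries of their summaries. If some constants become inner cells of the union, we also minimise over which of them belong to $Z$, adding $\varepsilon$ for each. We call this calculation *gluing*.

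**Definition 7 (Diagram).** The *diagram* of $A\subseteq V$ records:

1. The equalities and the facts of $H$ among cells of $A$.
2. For each $S\subseteq A$ with $|S|\le s$: which cells of $A$ lie in a member of $L_S$, and, for two such cells, whether the first one's member precedes, equals or follows the second one's.
3. For each such $S$: the support and summary of $H[R;S]$, where $R$ is the union of the members of $L_S$ strictly between two positions. A position is the start of the list, its end, or a member that meets $A$.

A diagram consists of the values, on tuples from $A$, of finitely many relations and numeric functions of arity at most $s+2$. We call these the *basic symbols*. They take default values on tuples to which their description does not apply.

We say that a diagram *determines* some data if two conditions hold. The Boolean data are computable from the Boolean part of the diagram. Each number is given by a $(\min,+)$-term in the numbers of the diagram, and that term is also computable from the Boolean part.

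**Lemma 7 (Adequate Diagrams Suffice).** Let $A$ be adequate.

(a) The diagram of $A$ determines the observation, and the relation $y\in\mathrm{Ke}^+(\{y_1,\dots,y_r\})$, on all tuples from $A$.

(b) Consider a step with $U\cap V\subseteq A$. Then $A\cup U$ is adequate after the step, and the old diagram of $A$ determines the new diagram of $A\cup U$.

*Proof.* For $T\subseteq A$ with $|T|\le s$, let $B_T$ be the union of the members of $L_T$ that avoid $A$. These members are exactly the components of $G-A$ with neighbourhood $T$. By adequacy, the sets $B_T$ partition $V\setminus A$.

Item 2 of the diagram presents $L_T$ as an alternating sequence of members that meet $A$ and of possibly empty *gaps* between and around them. The union of the gaps is $B_T$. Item 3 gives their summaries, so gluing gives the summary of $H[B_T;T]$. Its support tells us whether $B_T$ is empty. Gluing all these pieces to the substructure on $A$, for each choice of $Z\cap A$, proves (a).

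For (b), put $A'=A\cup U$. The step changes facts only within $A'$. The components of $G'-A'$ are thus those of $G-A$, with the same neighbourhoods and the same pieces. In particular, $A'$ is adequate. Item 1 of its diagram is immediate.

Form a graph $J$ on $A'$ by taking the edges of $G'$ within $A'$ and making $T$ a clique whenever $B_T\neq\emptyset$. Let $S\subseteq A'$ with $|S|\le s$. The components of $G'-S$ that meet $A'$ are precisely the sets
$$A_0\ \cup\bigcup_{T\cap A_0\ne\emptyset}B_T,\qquad A_0\text{ a component of }J-S.$$
The neighbourhood of such a set is the neighbourhood of $A_0$ in $J$. We therefore know which of these sets belong to $L'_S$ and which cells of $A'$ they contain. Gluing gives their summaries.

To obtain $L'_S$, take the alternating description of $L_S$, delete the members that meet $U$, and put the new members that meet $U$ in front. This gives item 2. Each set required in item 3 is a union of old gaps and of members that meet $A'$, so gluing gives its summary as well. ∎

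### 5.2 The Ghost Program

Lemma 7 would suffice if formulas could refer to the cells of a kernel. We simulate this by giving each $r$-tuple a fixed number of *slots*, each of which stands for a cell. The contents of the slots exist only in the proof. The program stores the diagram of those contents.

**Theorem 1 (Quantifier-Free Maintenance).** Given $k$ and an observation, one can compute a ghost program that maintains the observation on all runs whose structures have treewidth at most $k$. Its ghost symbols have arity at most $r(s+2)$. For a predicate, it uses no numbers. For a measure, its finite ghost numbers are bounded in absolute value by the number of cells.

*Proof.* Put $h=r+g(r)$ and
$$m=h+2^h(k+1)(r+1)g(b).$$
For a tuple $\bar y=(y_1,\dots,y_r)$, let $Y$ be its set of entries.

*The invariant.* For each basic symbol $P$ of arity $\ell$ and each $\bar\jmath\in\{1,\dots,m\}^\ell$, the program has a ghost symbol $P_{\bar\jmath}$ of arity $r\ell$. We show that at every moment there is a map $\kappa:V^r\times\{1,\dots,m\}\to V$ with the following properties.

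* **(I1)** $\kappa(\bar y,1)=y_1$.
* **(I2)** The set $K(\bar y)=\{\kappa(\bar y,j):1\le j\le m\}$ satisfies $\mathrm{Ke}(Y)\subseteq K(\bar y)\subseteq\mathrm{Ke}^+(Y)$.
* **(I3)** $P_{\bar\jmath}(\bar y_1,\dots,\bar y_\ell)=P\bigl(\kappa(\bar y_1,j_1),\dots,\kappa(\bar y_\ell,j_\ell)\bigr)$.

In the empty structure, this only prescribes the nullary symbols.

*Reading the observation.* For $W\subseteq V$, let
$$A(W)=\bigcup_{\bar w\in W^r}K(\bar w).$$
Lemma 6, monotonicity and (I2) give
$$\mathrm{Ke}(W)\subseteq A(W)\subseteq\mathrm{Ke}^+(W).\tag{1}$$
This holds however large $W$ is. If $W$ is empty, all three sets are empty. By Lemma 3, $A(W)$ is adequate.

Suppose $W$ is the set of values of a fixed list of variables. Each cell of $A(W)$ then has a *name*, consisting of $r$ of the variables and a slot number. By (I3), the ghost symbols applied to these variables give the diagram of $A(W)$, including which names denote the same cell. By (I1), we know a name for each cell of $W$.

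Apply this to the variables $\bar x$ of the observation. By Lemma 7(a), the observation is determined by the diagram. There are only finitely many truth assignments to the atoms in $\bar x$, so a case distinction over them yields the required formula or term.

*What is available during a step.* For a set $W\supseteq U$ of cells of the new structure, put
$$\hat A(W)=A(W\cap V)\cup U.$$
In an allocation, we recognise $W\cap V$ by testing equality with the parameter. By Lemma 7(b), $\hat A(W)$ is adequate after the step, and its new diagram is determined by the old ghost values on $W\cap V$. By Lemma 4 and (1),
$$\mathrm{Ke}'(Y)\subseteq\hat A(Y\cup U).\tag{2}$$

*Choosing the new slots.* Fix $\bar y$. We keep a cell $y\in\hat A(Y\cup U)$ if it passes two tests in the new state.

* **(T1)** $y$ lies in the outer kernel of $Y$.
* **(T2)** There is no $S\subseteq\hat A(Y\cup U)$ with $|S|\le b$ such that $y$ lies in the last of $k+2$ consecutive members of $L'_S$ that all avoid $Y$.

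The Boolean part of the new diagram decides both tests. For (T1), use Lemma 7(a). For (T2), item 2 tells us whether $y$ lies in a member $C$ of $L'_S$ that avoids $Y$. It also identifies the last member before $C$ that meets $Y$, if there is one. Item 3 then tells us whether at least $k+1$ members lie between that position, or the start of the list, and $C$.

Every cell of $\mathrm{Ke}'(Y)$ is a candidate by (2). It passes (T1) by definition, and it passes (T2) by Lemma 1(c). So the kept cells form a set as required by (I2).

*At most $m$ cells are kept.* Compute $Y^*$ in the new graph. It has at most $h$ cells by Lemma 1(a), and it lies in $\hat A(Y\cup U)$ by Lemma 3 and (2).

A kept cell outside $Y^*$ lies in a component $C$ of $G'-Y^*$. The set $S=N(C)$ is a subset of $Y^*$, and $|S|\le b$ by Lemma 2. There are at most $2^h$ choices for $S$.

Since $C$ avoids $Y$, test (T2) forces $C$ to be one of the $k+1$ members immediately after the start of $L'_S$, or immediately after a member that meets $Y$. At most $r$ members meet $Y$. This leaves at most $(k+1)(r+1)$ choices for $C$.

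By (T1), the kept cell is one of the at most $g(b)$ pivots of $C$. The total is at most $m$.

Now fill the slots $\kappa'(\bar y,\cdot)$ with $y_1$, followed by the other kept cells in the order of their first names, followed by copies of $y_1$. Here names use the variables $\bar y,\bar u$ and are ordered in a fixed way. This establishes (I1) and (I2). An old name for each new slot, or the fact that it holds the newly allocated cell, is computable from the old truth values of the atoms in $\bar y,\bar u$.

*Updating the ghost symbols.* Consider $P_{\bar\jmath}(\bar y_1,\dots,\bar y_\ell)$, and let $W$ consist of its arguments and of $U$. Each $\kappa'(\bar y_i,j_i)$ has a known name in $\hat A(Y_i\cup U)\subseteq\hat A(W)$. The value demanded by (I3) is therefore an entry of the new diagram of $\hat A(W)$. That diagram is determined by the old ghost values on $W\cap V$. A finite case distinction gives the update formula or term, and restores (I3).

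Every part of the construction is computable. The Boolean symbols never read the numeric ones, so the latter can be dropped for a predicate. Each finite summary entry is $\varepsilon|Z|$ for some set $Z$ of cells. ∎

Finitely many observations can be maintained together by running their programs side by side.

In dynamic complexity [9, 19], a structure over a fixed domain starts with empty relations and changes by single insertions and deletions. DynProp is the class of queries maintainable with auxiliary relations and quantifier-free update formulas. As in [7], maintenance *for treewidth $k$* means correctness on all change sequences that stay within treewidth $k$.

**Corollary 1 (Courcelle's Theorem in DynProp).** For every $k$, every CMSO query is in DynProp for treewidth $k$. Under active-domain semantics, the auxiliary relations can start empty.

*Proof.* To evaluate over the whole domain, let the initialisation allocate every element.

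Under active-domain semantics, allocate an element when a change first mentions it, and record this in a unary relation. A change then consists of at most three steps, and a composition of quantifier-free updates is quantifier-free. The active domain is a definable subset of the allocated cells, so we can relativise the query to it. Nullary relations that should start true are stored negated. ∎

## 6 Bounded Treewidth is Necessary

A *shape class* is a class of heaps over fixed fields and no flags that is closed under isomorphism and under deleting pointers and cells. A run is *over* a shape class if all its heaps belong to the class once their flags are forgotten. By closure, every heap whose shape is in the class can be built by such a run.

**Theorem 2 (Dichotomy).** For a shape class $\mathcal C$, the following are equivalent.

1. $\mathcal C$ has bounded treewidth.
2. Every observation, over any finite set of flags, is maintained on the runs over $\mathcal C$ by a ghost program.
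3. Every MSO sentence, over any finite set of flags, is maintained on these runs by a ghost program whose formulas and terms may use arbitrary quantifier-free linear arithmetic ($+$, $-$, $\le$) on unbounded ghost integers.

*Proof.* Theorem 1 shows that 1 implies 2, and 2 clearly implies 3. Suppose that $\mathcal C$ has unbounded treewidth.

Fix $n$. By (F4), some member of $\mathcal C$ has a grid minor whose rows are indexed by $w\in\{0,1\}^n$ and whose columns are indexed by $j\le n$. Choose a representative cell $v_{w,j}$ in each branch set. A *row* or *column* of the heap is the union of the corresponding branch sets. Each is connected.

For each field $f$, use one flag to mark the cells whose $f$-pointer stays within a row, and another for columns. Being in the same row, or the same column, is then MSO-definable as connectivity along marked pointers. Mark the representatives with another flag, and give $v_{w,j}$ the flag *bit* exactly when $w_j=1$.

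Given $F\subseteq\{0,1\}^n$, flag $v_{w,1}$ as *selected* for each $w\in F$. A last flag, *input*, is set nowhere. Call this heap $H_F$. Let $\psi$ be the following sentence, which does not depend on $n$:

> There is a selected cell such that each representative in its row has *bit* set if and only if its column contains a cell with *input* set.

Put $d_j=v_{0\cdots0,j}$. Let $\rho_w$ be the sequence of steps that sets *input* on each $d_j$ with $w_j=1$. After applying $\rho_w$ to $H_F$, the sentence $\psi$ holds exactly when $w\in F$.

Assume that a program as in item 3 maintains $\psi$, and let it process a run that builds $H_F$. Its formulas are quantifier-free. Its answers after all the sequences $\rho_w$ therefore depend only on the state restricted to tuples from $d_1,\dots,d_n$. This restriction consists of at most $D=n^{O(1)}$ Booleans and $D$ integers, where we encode $\infty$ by a Boolean.

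Fix the Booleans, and regard the integers as a point of $\mathbb R^D$. Evaluating the restricted program along one sequence $\rho_w$ takes at most $M=n^{O(1)}$ comparisons, counting each $\min$ as a comparison. Run all $2^n$ evaluations in lockstep.

Once the outcomes of the first $i$ comparisons in every evaluation are fixed, the next comparisons test the signs of at most $2^n$ fixed affine functions on $\mathbb R^D$. Any $p$ such functions have at most $(2p+1)^D$ sign patterns. So the number of possible vectors of answers is at most
$$2^D\,(2^{n+1}+1)^{DM}=2^{n^{O(1)}}.$$
The $2^{2^n}$ sets $F$ require different vectors of answers. For large $n$ this is impossible. ∎

## 7 Using Ghost Programs for Verification

### 7.1 Weakest Preconditions

By Theorem 1, a quantifier-free assertion about observations is a quantifier-free assertion about ghost symbols. Its weakest precondition under a step is obtained by substituting the update rules, and is again quantifier-free. The precondition is exact on every reachable ghost state, provided that the step respects the treewidth bound.

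That proviso can itself be checked. Treewidth at most $k$ is MSO-definable through finitely many excluded minors [5], and one step increases treewidth by at most one. A ghost program for $k+1$ therefore detects the first violation of the bound $k$.

### 7.2 Reduction to SAT

A *count* is a measure of the form $|\{z:\varphi(\bar x,z)\}|$. Sizes are counts, and so are finite path lengths along one field.

Fix $k$ and finitely many predicates and counts. A *verification condition* consists of a sequence of steps with variables as parameters, and a quantifier-free formula of linear arithmetic. The formula may apply the observations to variables in any of the heaps along the sequence. The initial heap is arbitrary.

The next result extends the decidability of SLH with linear arithmetic to bounded treewidth. It uses the standard technique of replacing pieces by small equivalents [1].

**Corollary 2 (Verification Conditions).** Deciding whether a verification condition has a counterexample whose heaps all have treewidth at most $k$ is in NP.

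*Proof.* Let the condition have length $n$, and take a rooted binary tree decomposition of the initial heap. Mark the root and one bag for each named cell, and close the marked nodes under least common ancestors. The marked bags contain $O(n)$ cells. The other cells form $O(n)$ pieces, each with at most $2k+2$ constants. No step changes these pieces.

Choose a rank $q$ that covers the formulas of the observations, functionality of the fields and the treewidth bound. By (F3), replacing a piece by another of the same type of rank $q+1$ preserves all predicates on named cells, and both side conditions, in every heap of the sequence. Taking smallest replacements gives a heap with $O(n)$ cells.

The *census* of a piece counts its inner cells $z$ according to the rank-$q$ type of the piece with $z$ named. The rank-$(q+1)$ type of the piece determines which entries are nonzero. For each such type, the censuses of pieces of treewidth at most $k$ form a fixed semilinear set, by Courcelle's extension of Parikh's theorem [5, Ch. 7].

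By (F3), cells of the same type in the same piece contribute equally to every count. Each count is therefore an affine function of the censuses, with coefficients that can be read from the small heap.

Guess the small heap, its pieces and the values of the variables, and check the side conditions. Run the ghost programs while building the heap and then along the given steps. This computes all predicates and coefficients in polynomial time. What remains is an existential Presburger formula of polynomial size in the censuses, whose satisfiability is in NP. Each solution yields a counterexample by substituting pieces with the required censuses. ∎

## 8 Motivation Revisited

For the rotation loop, let $\mathit{size}(x)$ count the cells reachable from $x$, and let $\mathit{spine}(x)$ count those reachable along `right` alone. Take both to be 0 when $x$ is null. An invariant is that the cells reachable from $x$ form a tree, and a ranking function is
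$$2\cdot\mathit{size}(x)-\mathit{spine}(x).$$
A rotation preserves the size and lengthens the spine by one. A move to the right reduces both by one. If the heap starts as a tree, its graph remains a forest. Theorem 1 with $k=1$ thus supplies the update rules, and Corollary 2 reduces the verification conditions to SAT.

In the second example, the sub-heaps are members of $L_{\{a,a'\}}$. The kernel of $\{a,a'\}$ contains cells from at most the first $k+1$ of them. The kernel of $\{a,a',u\}$ can also contain cells from the member holding $u$ and from the $k+1$ members after it. A step that disconnects a member names one of its cells, and so gains access to the members that take its place.

## 9 Related Works

Quantifier-free maintenance goes back to Hesse [11], who treated reachability in acyclic graphs of out-degree one. Itzhaky et al. [13] turned such rules into a verification method for lists. The idea of keeping a bounded set of unnamed cells, together with numeric summaries of what lies between them, is that of the SLH kernel [8].

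For richer shapes, Wies, Muñiz and Kuncak [21] give a logic of trees that is closed under weakest preconditions and decidable in NP. STRAND [17] handles structures defined in MSO over trees. Iosif, Rogalewicz and Šimáček [12] decide a large fragment of separation logic by bounding the treewidth of its models. These are decision procedures, and they do not provide quantifier-free update rules for arbitrary MSO properties.

The closest result to Theorem 1 is by Datta, Mukherjee, Schwentick, Vortmeier and Zeume [7]. They maintain MSO queries and optimisation problems on bounded treewidth with first-order updates, by periodically recomputing a tree decomposition. Bouyer, Jugé and Markey [2] obtained first-order updates for subgraphs of a fixed graph. Recomputation is unavailable in DynProp, where a rule sees only its own arguments and the parameters of the step.

Gelade, Marquardt and Schwentick [9] showed that the word languages in DynProp are exactly the regular ones. They also introduced a technique for maintaining lists, which Definition 5 adapts to components. Theorem 2 combines their counting argument for alternating reachability with the grid theorem, and with a sign-pattern count in the style of Goldberg and Jerrum [10]. Zeume and Schwentick [22] proved that binary ghost relations do not suffice for reachability in general graphs.

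Dynamic tree decompositions [14, 15] maintain CMSO properties with small sequential update time. That cost measure is incomparable with ours, since a ghost program updates polynomially many tuples in parallel. Pivots are an elementary relative of the cut-covering sets of Kratsch and Wahlström [16]. The new ingredients here are the kernel of Definition 6, its two properties in Lemmas 4 and 6, and their use to eliminate all reference to separator cells.

## 10 Conclusions

Exact quantifier-free update rules for all monadic second-order properties, and for the associated lengths and sizes, exist precisely on the shape classes of bounded treewidth. The known rules for lists are instances of this general fact.

The construction settles what is expressible, but it is not a practical encoding. The arity is doubly exponential in $k$, and our bound on the number of ghost symbols is non-elementary in the formula. It remains to find the least possible arity, and compact rules for particular data structures.
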